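\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\def\P{\mathbb P}\def\E{\mathbb E}\def\R{\mathbb R}
\def\Var{{\rm Var}}\def\Tr{{\rm Tr}}\def\op{{\rm op}}\def\de{{\rm d}}
\def\<{\langle}\def\>{\rangle}\def\eps{\varepsilon}
\def\sT{{\mathsf T}}\def\proj{{\mathsf P}}\def\id{{\mathbf I}}
\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cV{{\mathcal V}}\def\cH{{\mathcal H}}
\def\bA{{\bm A}}\def\bD{{\bm D}}\def\bE{{\bm E}}\def\bG{{\bm G}}\def\bH{{\bm H}}
\def\bK{{\bm K}}\def\bN{{\bm N}}\def\bO{{\bm O}}\def\bQ{{\bm Q}}\def\bR{{\bm R}}
\def\bT{{\bm T}}\def\bY{{\bm Y}}
\def\ba{{\bm a}}\def\bb{{\bm b}}\def\bk{{\bm k}}\def\bp{{\bm p}}\def\bu{{\bm u}}
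\def\bv{{\bm v}}\def\bw{{\bm w}}\def\bx{{\bm x}}\def\by{{\bm y}}\def\bz{{\bm z}}
\def\hf{\hat f}\def\toP{\stackrel{\P}{\longrightarrow}}

\title{A short proof of the asymptotics of kernel ridge regression\\ in the polynomial regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider kernel ridge regression with an inner-product kernel and $n\asymp d^\ell$ samples drawn uniformly from the sphere or the hypercube in dimension $d$. Misiakiewicz (2022) found the limits of its test error, training error and RKHS norm, and used them to explain multiple descent. We give a short, self-contained proof of this theorem and of the Marchenko--Pastur law behind it. One argument covers both distributions. It needs no explicit spherical harmonics, no moment method and no matrix concentration inequality. The main point is that the leave-one-out identity turns an elementary comparison of two resolvents in Frobenius norm into a comparison of the two predictors in $L^2$. The proof also applies to deterministic target functions with bounded fourth moment, under a mild extra condition on the hypercube.
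\end{abstract}

\tableofcontents

\section{Introduction}

Kernel ridge regression (KRR) is one of the few nonlinear learning methods whose risk can be computed exactly in high dimension. With $n\asymp d$ samples, an inner-product kernel behaves like a linear one \cite{EK10}. With $n\asymp d^\kappa$ samples on the sphere or hypercube and $\kappa$ not an integer, KRR learns the components of the target of degree below $\kappa$ and nothing else \cite{GMMM21,MMM22}. At an integer $\kappa=\ell$, the degree-$\ell$ component is learned in part and the risk can have a peak. The main theorem of \cite{Mis22} (Theorem 3 there) describes this transition exactly.

The limiting formulas are simple, but their proof has three long parts. The first computes fourth moments of an explicit basis of spherical harmonics, in order to get a Marchenko--Pastur law. The second controls the low-degree and high-degree parts of the kernel matrix in operator norm, and relies on the moment method of \cite{GMMM21}. The third expands the risk and estimates the mean and variance of each term. The purpose of this paper is to replace all three by short arguments.

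Section~\ref{sec:summary} describes these arguments and Section~\ref{sec:related} compares them with earlier ones. Section~\ref{sec:matrix} treats the kernel matrix. Section~\ref{sec:KRR} states the theorem on KRR and checks that it contains the one in \cite{Mis22}. It is proved in Appendix~\ref{app:proof}.

\subsection{Summary of main results}\label{sec:summary}

Let $\proj_\ell$ be the projection onto the degree-$\ell$ harmonics, a space of dimension $B\asymp d^\ell$, and let $\proj_{>\ell}$ be the projection onto the higher degrees. The following is an informal version of Theorem~\ref{thm:KRR}, which also gives the training error and the RKHS norm.

\begin{theorem*}[Test error of KRR]
If $n/B\to\psi\in(0,\infty)$, then the test error for a target $f_*$ and noise variance $\sigma_\eps^2$ is
\[
\|\proj_\ell f_*\|_{L^2}^2\,\cB(\psi,\zeta_*)+\big(\|\proj_{>\ell}f_*\|_{L^2}^2+\sigma_\eps^2\big)\,\cV(\psi,\zeta_*)+\|\proj_{>\ell}f_*\|_{L^2}^2+o_\P(1),
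\]
where $\zeta_*$ is an effective regularization and $\cB,\cV$ are explicit functions of the Marchenko--Pastur law.
\end{theorem*}

The proof rests on three observations.
\begin{enumerate}
\item \emph{Quadratic forms in harmonics concentrate because eigenvalues have high multiplicity} (Proposition~\ref{prop:quad}). Their variance is controlled by the eigenvalues of the squared Gegenbauer kernel. Each relevant eigenvalue is repeated at least $d$ times, and so is much smaller than the Hilbert--Schmidt norm of that kernel.
\item \emph{A comparison in Frobenius norm suffices} (Proposition~\ref{prop:compare}). A rank bound and a second moment show that KRR has nearly the same dual coefficients as ridge regression on the degree-$\ell$ harmonics. A dual coefficient is a diagonal resolvent entry times a prediction error at a held-out point. So the two prediction errors nearly agree at a random point, and by hypercontractivity they nearly agree in $L^2$.
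\item \emph{The reduced problem is solved by one scalar linear equation} (Proposition~\ref{prop:bilinear}), which comes from the same leave-one-out identity.
\end{enumerate}

We use no lemma from \cite{Mis22} or from the literature on kernel matrices. Besides textbook facts about harmonics and the Marchenko--Pastur distribution, the inputs are four classical inequalities, stated in Appendix~\ref{app:background}: hypercontractivity, Paley--Zygmund, Efron--Stein and bounded differences. As in \cite[Theorem 3]{Mis22}, the ridge parameter is fixed and positive and no rate is claimed. We do not reprove the operator norm approximation of the kernel matrix, which the argument does not need.

\subsection{Notations}

The integer $\ell\ge1$ is fixed, $d>2\ell$, and all limits are as $d\to\infty$. We write $o_\P(1)$ for a quantity that tends to zero in probability and $O_\P(1)$ for one that is bounded in probability. The Euclidean, operator and Frobenius norms are $\|\cdot\|_2$, $\|\cdot\|_\op$ and $\|\cdot\|_F$, and $\preceq$ is the positive semi-definite order. For a random function, $\|\cdot\|_{L^q}$ and $\<\cdot,\cdot\>_{L^2}$ integrate over its argument only. The symbol $\E$ without a subscript integrates over all the randomness.

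\section{Related work}\label{sec:related}

The integer regime was studied independently of \cite{Mis22} by Hu and Lu \cite{HL22}, for single-index targets on the sphere. Their proof builds on the resolvent estimates of Lu and Yau \cite{LY22}. Xiao, Hu, Misiakiewicz, Lu and Pennington \cite{XHM22} compute the test error on the sphere averaged over a random target, again from fourth moments of spherical harmonics and operator norm approximations. Misiakiewicz and Saeed \cite{MS24} prove non-asymptotic deterministic equivalents, which on the sphere cover deterministic targets and zero ridge, with rates. So the extension to deterministic targets is not new on the sphere. Their proof needs tail bounds for quadratic forms, operator norm concentration of the high-degree part, and equivalents for several higher-order matrix functionals. All these works control the high-degree part of the kernel matrix by finer estimates than the second moment used here.

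That concentration of quadratic forms implies the Marchenko--Pastur law is well known \cite{BZ08,Yas16}. We repeat the short argument because we need its conclusion about diagonal entries. For tensor features, which include the Fourier basis of the hypercube, this concentration is proved in \cite{BVZ21,CM26}. The anisotropic local laws of \cite{FMPW26,MM26} are much more precise than our Proposition~\ref{prop:bilinear}. They assume that a quadratic form with matrix $\bA$ fluctuates on the scale $\|\bA\|_F$, which fails on the hypercube for $\ell\ge2$.\footnote{Let $Y_S=\prod_{i\in S}x_i$ and sum $Y_{S\cup\{1\}}Y_{S\cup\{2\}}$ over $S\subseteq\{3,\dots,d\}$ with $|S|=\ell-1$. The result is $\binom{d-2}{\ell-1}x_1x_2$, while the Frobenius norm is of order $d^{(\ell-1)/2}$.}

Several devices below are borrowed. Bounding an eigenvalue through its multiplicity is the trick of Sarnak and Xue \cite{SX91}, also used by Gowers \cite{Gow08}. Rank and Frobenius perturbation bounds are standard for global spectral laws \cite{BS10}. The leave-one-out identity is the basis of generalized cross-validation \cite{GHW79}, whose link with the test error in high dimension is studied in \cite{HMRT22,MS24}. Differentiation in the ridge parameter is also standard \cite{HMRT22}, and our use of the Paley--Zygmund inequality is in the spirit of the small-ball method \cite{Men15}. What we have not found elsewhere is the proof of Proposition~\ref{prop:quad} and the comparison argument of Proposition~\ref{prop:compare}.

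\section{Inner-product kernel matrices and their resolvents}\label{sec:matrix}

Let $\cA_d$ be the sphere $\mathbb S^{d-1}(\sqrt d)$ or the hypercube $\{\pm1\}^d$, with the uniform probability measure. Unless they are said to be fixed, $\bx,\bx',\bx_0,\bx_1,\dots,\bx_n$ are independent uniform points of $\cA_d$.

\subsection{Definitions and leave-one-out identities}\label{sec:defs}

The following facts can be found in \cite{DX13,OD14}. We have $L^2(\cA_d)=\bigoplus_kV_k$, where $V_k$ consists of the polynomials of degree at most $k$ that are orthogonal to those of lower degree. We write $\proj_k$, $\proj_{<\ell}$, and so on for the orthogonal projections. The dimension $B_k=\dim V_k$ is of order $d^k$ for fixed $k$. On the sphere it is nondecreasing in $k$, with $B_1=d$. On the hypercube $B_k=\binom dk$ and $k\le d$. Throughout the paper,
\[
B:=B_\ell,\qquad n/B\to\psi\in(0,\infty).
\]

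Let $\bY_k(\bx)\in\R^{B_k}$ list any orthonormal basis of $V_k$. The Gegenbauer kernel $Q_k(\bx,\bx')=\<\bY_k(\bx),\bY_k(\bx')\>/B_k$ is an inner-product kernel, that is, a function of $\<\bx,\bx'\>$. It satisfies
\begin{equation}\label{eq:Q}
Q_k(\bx,\bx)=1,\qquad \E_{\bx'}[Q_j(\bx,\bx')Q_k(\bx,\bx')]=\delta_{jk}/B_k .
\end{equation}
The integral operator of a bounded inner-product kernel acts on each $V_k$ as a scalar. Let $\bY_k\in\R^{n\times B_k}$ have rows $\bY_k(\bx_i)$, $1\le i\le n$, and let $\bQ_k=\bY_k\bY_k^\sT/B_k$. By \eqref{eq:Q},
\begin{equation}\label{eq:QF}
\Tr(\bQ_k)=n,\qquad \E\|\bQ_k\|_F^2\le n+n^2/B_k .
\end{equation}

We consider a positive semi-definite inner-product kernel $H_d$ and its kernel matrix,
\[
H_d=\sum_{k\ge0}\mu_{d,k}Q_k,\qquad \bH=\sum_{k\ge0}\mu_{d,k}\bQ_k=\sum_{k\ge0}\xi_{d,k}\bY_k\bY_k^\sT,
\]
where the $\mu_{d,k}=\xi_{d,k}B_k\ge0$ are summable. Set $\mu_{d,>\ell}=\sum_{k>\ell}\mu_{d,k}$ and $\xi_{d,>\ell}=\sup_{k>\ell}\xi_{d,k}$. The parts of $\bH$ with $k<\ell$ and $k>\ell$ are $\bH_{<\ell}$ and $\bH_{>\ell}$.

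A superscript $+$ marks an object built from the samples $0,1,\dots,n$ instead of $1,\dots,n$. Let $K$ be any positive semi-definite kernel, with matrix $\bK$. For $t>0$ put $\bT=(\bK+t\id)^{-1}$, $\bk=(K(\bx_0,\bx_i))_{1\le i\le n}$ and $\bw=(1,-\bT\bk)$. Block inversion gives
\begin{equation}\label{eq:schur}
\bT^+=\begin{pmatrix}0&0\\0&\bT\end{pmatrix}+T^+_{00}\,\bw\bw^\sT,\qquad \frac1{T^+_{00}}=t+K(\bx_0,\bx_0)-\bk^\sT\bT\bk .
\end{equation}
For labels $\bv^+=(v_0,\bv)$, the number $e_v=\bw^\sT\bv^+=v_0-\bk^\sT\bT\bv$ is the prediction error at sample $0$ of KRR trained on the other samples. From \eqref{eq:schur},
\begin{equation}\label{eq:loo}
(\bT^+\bv^+)_0=T^+_{00}e_v,\qquad (\bu^+)^\sT\bT^+\bv^+-\bu^\sT\bT\bv=T^+_{00}e_ue_v .
\end{equation}
The rank-one term in \eqref{eq:schur} lies between $0$ and $\bT^+\preceq\id/t$, so we also have
\begin{equation}\label{eq:trace}
0\le\Tr(\bT^+)-\Tr(\bT)\le1/t .
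\end{equation}

\subsection{Limiting spectrum and approximation of the resolvent}

Let $\nu_\psi$ be the Marchenko--Pastur distribution with ratio $\psi$ and mean one. For $\zeta>0$ write
\[
r=\int\frac{\nu_\psi(\de x)}{x+\zeta},\qquad r'=\int\frac{\nu_\psi(\de x)}{(x+\zeta)^2}=-\frac{\de r}{\de\zeta},\qquad \bR=(\bQ_\ell+\zeta\id)^{-1}.
\]
Thus $r$ and $r'$ are the Stieltjes transform of $\nu_\psi$ and its derivative at $-\zeta$. It is classical \cite{BS10} that $r$ is the unique positive solution of
\begin{equation}\label{eq:MP}
\frac1r=\zeta+1-\psi(1-\zeta r),\qquad\text{or equivalently}\qquad \frac r{1+\psi r}=1-\zeta r .
\end{equation}
The first assertion of the next theorem is \cite[Theorem 2]{Mis22}.

\begin{theorem}\label{thm:MP}
Almost surely, the empirical spectral distribution of $\bQ_\ell$ converges weakly to $\nu_\psi$. Moreover, $R^+_{00}\to r$ in mean square for each $\zeta>0$.
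\end{theorem}

To pass from $\bQ_\ell$ to $\bH$, we ask that degree $\ell$ be the only one with eigenvalues of order $1/n$.

\begin{assumption}[Kernel at level $\ell$]\label{ass:kernel}
\emph{(a)} $n\min_{k<\ell}\xi_{d,k}\to\infty$. \emph{(b)} $\mu_{d,\ell}\to\mu_\ell\in(0,\infty)$ and $\mu_{d,>\ell}\to\mu_{>\ell}\in[0,\infty)$. \emph{(c)} $n\,\xi_{d,>\ell}\to0$.
\end{assumption}

Fix $\lambda>0$, and set $\bG=(\bH+\lambda\id)^{-1}$ and $\zeta_*=(\lambda+\mu_{>\ell})/\mu_\ell$.

\begin{lemma}\label{lem:frob}
Under Assumption~\ref{ass:kernel} and with $\zeta=\zeta_*$, the matrix $\bD=\mu_\ell\bG-\bR$ satisfies $\|\bD\|_\op\le\mu_\ell/\lambda$ and $\E\|\bD\|_F^2=o(n)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:frob}]
Both $\mu_\ell\bG$ and $\bR$ lie between $0$ and $(\mu_\ell/\lambda)\id$, which gives the first bound. Let $\tilde\bG=(\bH-\bH_{<\ell}+\lambda\id)^{-1}$. The matrix $\tilde\bG-\bG=\tilde\bG\bH_{<\ell}\bG$ has rank $O(d^{\ell-1})$ and operator norm at most $1/\lambda$, so its squared Frobenius norm is $o(n)$. Next,
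\[
\bR-\mu_\ell\tilde\bG=\tilde\bG\bE\bR,\qquad \bE=(\mu_{d,\ell}-\mu_\ell)\bQ_\ell+(\bH_{>\ell}-\mu_{>\ell}\id).
\]
By \eqref{eq:Q}, the diagonal entries of $\bH_{>\ell}$ equal $\mu_{d,>\ell}$, and the others have second moment $\sum_{k>\ell}\xi_{d,k}\mu_{d,k}\le\xi_{d,>\ell}\,\mu_{d,>\ell}=o(1/n)$. Together with \eqref{eq:QF}, this gives $\E\|\bE\|_F^2=o(n)$. Finally, $\|\tilde\bG\bE\bR\|_F\le\|\bE\|_F/(\lambda\zeta_*)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:MP}}

The following bound implies \cite[Proposition 1]{Mis22} and takes the place of Appendix A of that paper.

\begin{proposition}\label{prop:quad}
For any $\bA\in\R^{B\times B}$, the function $q(\bx)=\bY_\ell(\bx)^\sT\bA\bY_\ell(\bx)/B$ has mean $\Tr(\bA)/B$ and
\[
\Var(q)\le\frac{3^\ell}{\sqrt d}\cdot\frac{\|\bA\|_F^2}{B}.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:quad}]
The mean follows from orthonormality. Let $\gamma_j$ be the eigenvalue on $V_j$ of the inner-product kernel $Q_\ell(\bx,\bx')^2$. We compute its Hilbert--Schmidt norm, and apply hypercontractivity \eqref{eq:hyper} to $Q_\ell(\bx,\cdot)$:
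\[
\sum_jB_j\gamma_j^2=\E[Q_\ell(\bx,\bx')^4]\le9^\ell/B^2 .
\]
For $1\le j\le2\ell$ we have $B_j\ge d$, and therefore $|\gamma_j|\le\gamma:=3^\ell/(B\sqrt d)$.

The function $u=q-\E q$ lies in $V_1\oplus\dots\oplus V_{2\ell}$. So the matrix $\bN=\E[u(\bx)\bY_\ell(\bx)\bY_\ell(\bx)^\sT]/B$ satisfies
\[
\|\bN\|_F^2=\E[u(\bx)u(\bx')Q_\ell(\bx,\bx')^2]\le\gamma\|u\|_{L^2}^2 .
\]
Hence $\|u\|_{L^2}^2=\E[uq]=\Tr(\bA\bN)\le\sqrt\gamma\,\|\bA\|_F\|u\|_{L^2}$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MP}]
Fix $\zeta>0$ and let $r_n=\Tr(\bR)/n$. By \eqref{eq:trace}, replacing one sample changes $r_n$ by at most $1/(n\zeta)$. The bounded differences inequality and the Borel--Cantelli lemma give $r_n-\E r_n\to0$ almost surely. By exchangeability and \eqref{eq:trace}, we also have $\E R^+_{00}=\E r_n+O(1/n)$.

Let $\bA=\bY_\ell^\sT\bR\bY_\ell/B$. Its nonzero eigenvalues are those of $\bR\bQ_\ell=\id-\zeta\bR$, so $\|\bA\|_F^2\le B$ and $\Tr(\bA)=n(1-\zeta r_n)$. Since $\bA$ is independent of $\bx_0$, Eq.~\eqref{eq:schur} and Proposition~\ref{prop:quad} give
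\[
\frac1{R^+_{00}}=\zeta+1-\frac1B\bY_\ell(\bx_0)^\sT\bA\bY_\ell(\bx_0)=\zeta+1-\psi(1-\zeta\,\E r_n)+o_\P(1).
\]
The left side lies in $[\zeta,\zeta+1]$. Along any subsequence on which $\E r_n$ has a limit $\rho$, the variable $R^+_{00}$ therefore converges in mean square to a positive constant. Taking expectations shows that this constant is $\rho$. So $\rho$ solves \eqref{eq:MP}, and $\rho=r$.

Thus $R^+_{00}\to r$ in mean square and, almost surely, $r_n\to r$ for all rational $\zeta>0$. These values of the Stieltjes transform determine a finite measure on $[0,\infty)$. Hence every vague limit point of the spectral distributions is the probability measure $\nu_\psi$, and weak convergence follows.
\end{proof}

\section{Application: asymptotics of kernel ridge regression}\label{sec:KRR}

The responses are $y_i=f_*(\bx_i)+\eps_i$. The $\eps_i$ are i.i.d.\ and independent of the covariates, with mean zero, variance $\sigma_\eps^2$ and bounded fourth moment. The KRR solution with ridge parameter $\lambda>0$ is
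\[
\hf=\sum_{i=1}^na_iH_d(\bx_i,\cdot),\qquad \ba=\bG\by .
\]
Its vector of training residuals is $\by-\bH\ba=\lambda\ba$. Its test error, training error and squared RKHS norm are therefore
\begin{equation}\label{eq:errors}
R_{\rm test}=\|f_*-\hf\|_{L^2}^2,\qquad R_{\rm train}=\frac{\lambda^2}n\|\ba\|_2^2,\qquad \|\hf\|_\cH^2=\ba^\sT\bH\ba=\by^\sT\ba-\lambda\|\ba\|_2^2 .
\end{equation}

\subsection{Asymptotic errors for fixed or random target functions}

\begin{assumption}[Target at level $\ell$]\label{ass:target}
The target $f_*=f_{*,d}$ is deterministic, or random and independent of the covariates and the noise. For some constants $F_\ell,F_{>\ell}\ge0$:
\begin{enumerate}
\item[(a)] $\E\|f_*\|_{L^4}^4=O(1)$;
\item[(b)] $\|\proj_\ell f_*\|_{L^2}^2\to F_\ell^2$ and $\|\proj_{>\ell}f_*\|_{L^2}^2\to F_{>\ell}^2$ in probability;
\item[(c)] on the hypercube, $\E\|\proj_{>d-\ell}f_*\|_{L^2}^2\to0$.
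\end{enumerate}
\end{assumption}

\begin{theorem}[Asymptotics of KRR]\label{thm:KRR}
Let $n/B\to\psi\in(0,\infty)$ and $\lambda>0$, and let Assumptions~\ref{ass:kernel} and~\ref{ass:target} hold. Evaluate $r$ and $r'$ at $\zeta_*=(\lambda+\mu_{>\ell})/\mu_\ell$, and set
\[
s^2=F_{>\ell}^2+\sigma_\eps^2,\qquad \cB(\psi,\zeta_*)=1-\psi+\psi\zeta_*^2r',\qquad \cV(\psi,\zeta_*)=\psi(r-\zeta_*r').
\]
Then, in probability over the covariates, the noise and the target,
\begin{align*}
R_{\rm test}&\toP F_\ell^2\,\cB(\psi,\zeta_*)+s^2\,\cV(\psi,\zeta_*)+F_{>\ell}^2,\\
R_{\rm train}&\toP\frac{\lambda^2}{\mu_\ell^2}\Big\{F_\ell^2(r-\zeta_*r')+s^2r'\Big\},\\
\frac1n\|\hf\|_\cH^2&\toP\frac1{\mu_\ell}\Big\{F_\ell^2(1-\zeta_*r)+s^2r\Big\}-\frac\lambda{\mu_\ell^2}\Big\{F_\ell^2(r-\zeta_*r')+s^2r'\Big\}.
\end{align*}
\end{theorem}

These are the three limits of \cite[Theorem 3]{Mis22}. For deterministic $f_*$, the theorem is a pointwise statement of the kind asked for in \cite[Section 4.2]{Mis22}, and its proof needs no local law.

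\subsection{The case of typical target functions}

We check that the hypotheses of \cite[Theorem 3]{Mis22} imply ours.

\paragraph{The kernel.} Parts (a) and (b) of Assumption 1 in \cite{Mis22} are $\min_{k<\ell}\xi_{d,k}=\Omega(d^{-\ell+\delta})$ for some $\delta>0$, and our (b) with $\mu_{>\ell}>0$. Since $\xi_{d,k}\le\mu_{d,>\ell}/B_k$ for $k>\ell$, our (c) is automatic on the sphere, and on the hypercube it only concerns $k\ge d-\ell$. For these degrees it follows from the hypercube condition $\max_{k\le\ell}\xi_{d,d-k}=O(d^{-\ell-\delta})$ of \cite{Mis22}.\footnote{This is the form in which the condition is used there, in Corollary 1. The printed Assumption 1(c) has $\min_{k\le\ell}\mu_{d,k}$ on the left. That is a misprint, since it would contradict parts (a) and (b).}

\paragraph{The target.} In Assumptions 2 and 3 of \cite{Mis22}, $\proj_{<\ell}f_*$ is deterministic and bounded in $L^2$. The coefficients of $f_*$ in the bases of the $V_k$, $k\ge\ell$, are independent and centered, with variance $F_{d,k}^2/B_k$ and fourth moment at most $CF_{d,k}^4/B_k^2$. Moreover, for some integer $m$ and some $\delta<1$,
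\begin{equation}\label{eq:typical}
F_{d,\ell}^2\to F_\ell^2,\qquad \sum_{k>\ell}F_{d,k}^2\to F_{>\ell}^2,\qquad \sum_{k>m}F_{d,k}^2/\mu_{d,k}=O(d^\delta).
\end{equation}

At a fixed point $\bx$, the value $\proj_{\ge\ell}f_*(\bx)$ is a sum of independent centered terms. By \eqref{eq:Q} its variance is $\tau=\sum_{k\ge\ell}F_{d,k}^2=O(1)$, so its fourth moment is at most $(C+3)\tau^2$. Hypercontractivity bounds $\|\proj_{<\ell}f_*\|_{L^4}$, and Assumption~\ref{ass:target}(a) follows.

On the hypercube, the degrees $k>d-\ell$ have $\mu_{d,k}\le\xi_{d,>\ell}\,d^{\ell-1}=o(1/d)$. By \eqref{eq:typical}, $\sum_{k>d-\ell}F_{d,k}^2=o(d^{\delta-1})$, which gives (c).

All other degrees $k\ge\ell$ have $B_k\ge B$. For them, the variables $\|\proj_kf_*\|_{L^2}^2$ are independent, have means $F_{d,k}^2$, and have total variance at most $C\tau^2/B\to0$. Together with (c), this gives (b).

\appendix

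\section{Proof of Theorem \ref{thm:KRR}: asymptotics of KRR}\label{app:proof}

\subsection{Reduction to two propositions}

We regard labels as functions of a sample $(\bx,\eps)$. For such a function $v$, write $v_i=v(\bx_i,\eps_i)$ and $\bv=(v_1,\dots,v_n)$. Norms and inner products refer to the law of $(\bx,\eps)$, and $\proj_\ell$ remains the orthogonal projection onto $V_\ell$. Define
\[
S(u,v)=\bu^\sT\bR\bv,\qquad \hat v=\sum_{i=1}^n(\bR\bv)_i\,Q_\ell(\bx_i,\cdot)\in V_\ell .
\]
Thus $\hat v$ is the KRR fit of $v$ with kernel $Q_\ell$ and ridge $\zeta$. The symbol $\hf$ keeps its meaning from Section~\ref{sec:KRR}. The coefficient vector of $\hat v$ in the basis of $V_\ell$ is $\bY_\ell^\sT\bR\bv/B$, so
\begin{equation}\label{eq:fit}
\<u,\hat v\>_{L^2}=\frac1BS(\proj_\ell u,v),\qquad \|\hat v\|_{L^2}^2=\frac1B\bv^\sT\bR\bQ_\ell\bR\bv=\frac1B\Big(S(v,v)-\zeta\|\bR\bv\|_2^2\Big).
\end{equation}

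Split the response as
\[
y=p+z,\qquad p=\proj_{<\ell}f_*,\qquad z=\proj_{\ge\ell}f_*+\eps,\qquad\text{and put}\qquad \bb=\bR\bz .
\]
The first proposition says that KRR recovers $p$, and fits $z$ by ridge regression on $V_\ell$. The second solves this reduced problem.

\begin{proposition}[Comparison]\label{prop:compare}
Under the assumptions of Theorem~\ref{thm:KRR} and with $\zeta=\zeta_*$,
\[
\E\|\mu_\ell\ba-\bb\|_2^2=o(n),\qquad \|\hf-p-\hat z\|_{L^2}=o_\P(1).
\]
\end{proposition}

\begin{proposition}[Bilinear forms]\label{prop:bilinear}
For each $\zeta>0$ there is a sequence $\delta_d\to0$ such that, for all deterministic $u,v\in L^4$,
\[
\E\Big|\frac1nS(u,v)-(1-\zeta r)\<\proj_\ell u,v\>_{L^2}-r\<u-\proj_\ell u,v\>_{L^2}\Big|\le\delta_d\|u\|_{L^4}\|v\|_{L^4}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:KRR}]
By hypercontractivity, the $L^4$ norms of $y$, $z$ and $\proj_\ell f_*$ are at most a constant times $1+\|f_*\|_{L^4}$. We apply Proposition~\ref{prop:bilinear} conditionally on $f_*$. For every $\zeta>0$ we obtain
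\[
\frac1nS(\proj_\ell f_*,z)\toP F_\ell^2(1-\zeta r),\qquad \frac1nS(z,z),\ \frac1nS(y,z)\toP M(\zeta):=F_\ell^2(1-\zeta r)+s^2r .
\]
The function $\zeta\mapsto S(z,z)$ is convex, so its derivative $-\|\bb\|_2^2$ lies between its left and right difference quotients. Since $M$ is differentiable, it follows that
\[
\frac1n\|\bb\|_2^2\toP N(\zeta):=-\frac{\de M}{\de\zeta}=F_\ell^2(r-\zeta r')+s^2r' .
\]

Now take $\zeta=\zeta_*$. By Proposition~\ref{prop:compare} and the Cauchy--Schwarz inequality, $\|\ba\|_2^2/n\to N/\mu_\ell^2$ and $\by^\sT\ba/n\to M/\mu_\ell$ in probability. In view of \eqref{eq:errors}, this gives the training error and the RKHS norm. For the test error, Eq.~\eqref{eq:fit} yields
\begin{align*}
\|f_*-p-\hat z\|_{L^2}^2&=\|\proj_{\ge\ell}f_*\|_{L^2}^2-\frac2BS(\proj_\ell f_*,z)+\frac1B\Big(S(z,z)-\zeta_*\|\bb\|_2^2\Big)\\
&\toP F_\ell^2+F_{>\ell}^2-2\psi F_\ell^2(1-\zeta_*r)+\psi(M-\zeta_*N)\\
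&=F_\ell^2(1-\psi+\psi\zeta_*^2r')+s^2\psi(r-\zeta_*r')+F_{>\ell}^2 .
\end{align*}
By Proposition~\ref{prop:compare}, $R_{\rm test}$ has the same limit.
\end{proof}

\subsection{Proof of Proposition \ref{prop:compare}}

With $\bD$ as in Lemma~\ref{lem:frob}, we have $\mu_\ell\ba-\bb=\mu_\ell\bG\bp+\bD\bz$. Steps 1 and 2 bound these two terms, which proves the first assertion. Steps 3 and 4 deduce the second.

\medskip\noindent
{\bf Step 1. Bounding $\bG\bp$.}

Let $c=\|p\|_{L^2}^2/\min_{k<\ell}\xi_{d,k}$. By Cauchy--Schwarz, $\bp\bp^\sT\preceq\|p\|_{L^2}^2\sum_{k<\ell}\bY_k\bY_k^\sT\preceq c\,\bG^{-1}$, so $\bp^\sT\bG\bp\le c$. Hence $\E\|\bG\bp\|_2^2\le\E[c]/\lambda=o(n)$, by Assumptions~\ref{ass:kernel}(a) and~\ref{ass:target}(a).

\medskip\noindent
{\bf Step 2. Bounding $\bD\bz$.}

We claim that
\begin{equation}\label{eq:sym}
\E\|\bD\bz\|_2^2=\sigma_\eps^2\,\E\|\bD\|_F^2+\sum_{k\ge\ell}\E\|\proj_kf_*\|_{L^2}^2\cdot\E\,\Tr(\bD^2\bQ_k).
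\end{equation}
For the random targets of \cite{Mis22}, this is immediate on averaging over their coefficients.

For other targets, let $\bO$ be a uniformly random orthogonal matrix (on the sphere) or signed permutation matrix (on the hypercube). For $g\in L^2(\cA_d)$ and fixed $\bx,\bx'$,
\begin{equation}\label{eq:average}
\E_\bO[g(\bO\bx)g(\bO\bx')]=\sum_k\|\proj_kg\|_{L^2}^2\,Q_k(\bx,\bx').
\end{equation}
Indeed, the group is transitive on pairs with a given inner product, so the left side is an inner-product kernel. Its trace on $V_k$ is $\E_\bO\|\proj_k(g\circ\bO)\|_{L^2}^2=\|\proj_kg\|_{L^2}^2$. This proves \eqref{eq:average} for polynomials, and both sides are continuous in $g\in L^2$. Replacing every $\bx_i$ by $\bO\bx_i$ changes neither $\bD$ nor the law of the data. So \eqref{eq:average} with $g=\proj_{\ge\ell}f_*$ gives \eqref{eq:sym}.

By Lemma~\ref{lem:frob} and \eqref{eq:QF}, uniformly over the degrees with $B_k\ge B$,
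\[
\E\,\Tr(\bD^2\bQ_k)\le\frac{\mu_\ell}\lambda\big(\E\|\bD\|_F^2\big)^{1/2}\big(\E\|\bQ_k\|_F^2\big)^{1/2}=o(n).
\]
The only other degrees in \eqref{eq:sym} are $k>d-\ell$ on the hypercube. For them $\Tr(\bD^2\bQ_k)\le n\mu_\ell^2/\lambda^2$, and their total weight is $o(1)$ by Assumption~\ref{ass:target}(c). Hence $\E\|\bD\bz\|_2^2=o(n)$.

\medskip\noindent
{\bf Step 3. Comparing the predictors at a random point.}

Let $\Delta=\hf-p-\hat z$, a function that is independent of sample $0$. The first identity in \eqref{eq:loo}, for the kernels $Q_\ell$ and $H_d$, gives
\begin{equation}\label{eq:point}
\Delta(\bx_0)=\big(z_0-\hat z(\bx_0)\big)-\big(y_0-\hf(\bx_0)\big)=\frac{b^+_0}{R^+_{00}}-\frac{\mu_\ell a^+_0}{\mu_\ell G^+_{00}} .
\end{equation}
Lemma~\ref{lem:frob} and Steps 1 and 2 also hold with $n+1$ samples. By exchangeability,
\[
\E(\mu_\ell a^+_0-b^+_0)^2=\frac{\E\|\mu_\ell\ba^+-\bb^+\|_2^2}{n+1}\to0,\qquad \E(\mu_\ell G^+_{00}-R^+_{00})^2\le\frac{\E\|\bD^+\|_F^2}{n+1}\to0,
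\]
and likewise $\E(b^+_0)^2\le\E[z_0^2]/\zeta_*^2$. So the two numerators in \eqref{eq:point} are $O_\P(1)$ and differ by $o_\P(1)$. By Theorem~\ref{thm:MP}, both denominators tend to $r>0$ in probability. Therefore $\Delta(\bx_0)=o_\P(1)$.

\medskip\noindent
{\bf Step 4. Comparing the predictors in $L^2$.}

The high-degree part of $\Delta$ is that of $\hf$. By Assumption~\ref{ass:kernel}(c),
\[
\E\|\proj_{>\ell}\Delta\|_{L^2}^2=\E\sum_{k>\ell}\xi_{d,k}^2\|\bY_k^\sT\ba\|_2^2\le\xi_{d,>\ell}\,\E[\ba^\sT\bH\ba]\le\frac{\xi_{d,>\ell}}\lambda\,\E\|\by\|_2^2\to0 .
\]
In particular $\proj_{>\ell}\Delta(\bx_0)=o_\P(1)$. By Step 3, the polynomial $q=\proj_{\le\ell}\Delta$ then satisfies $q(\bx_0)=o_\P(1)$. We apply the small-ball bound \eqref{eq:PZ} conditionally on $q$. For every $t>0$,
\[
\P\big(\|q\|_{L^2}\ge2t\big)\le2\cdot9^\ell\;\P\big(|q(\bx_0)|\ge t\big)\to0 .
\]
Hence $\|\Delta\|_{L^2}=o_\P(1)$.\qed

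\subsection{Proof of Proposition \ref{prop:bilinear}}

By homogeneity, we may assume that $\|u\|_{L^4}$ and $\|v\|_{L^4}$ are bounded by a constant. All estimates below are uniform over such $u$ and $v$. By hypercontractivity, they also hold with $\proj_\ell u$ or $u-\proj_\ell u$ in place of $u$.

\medskip\noindent
{\bf Step 1. Concentration.}

By \eqref{eq:fit}, $\|\hat v\|_{L^2}^2\le\|\bv\|_2^2/(\zeta B)$. Since $\hat v\in V_\ell$ and $\E\|\bv\|_2^4\le n^2\|v\|_{L^4}^4$, hypercontractivity gives $\E[\hat v(\bx_0)^4]=O(1)$. So $e_v=v_0-\hat v(\bx_0)$ has bounded fourth moment, and so does $e_u$. Writing $S=S(u,v)$, we get from \eqref{eq:loo} that
\[
\E(S^+-S)^2=\E(R^+_{00}e_ue_v)^2=O(1).
\]
The Efron--Stein inequality then gives $\Var(S^+)=O(n)$. Put $m(u,v)=\E[S^+]/(n+1)$, which is bounded. We have shown that
\begin{equation}\label{eq:conc}
\E\big|S(u,v)/n-m(u,v)\big|\to0 .
\end{equation}

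\medskip\noindent
{\bf Step 2. Computing the mean.}

By exchangeability and \eqref{eq:loo}, $m(u,v)=\E[u_0(\bR^+\bv^+)_0]=\E[R^+_{00}u_0e_v]$. The product $u_0e_v$ has bounded second moment, so Theorem~\ref{thm:MP} lets us replace $R^+_{00}$ by $r$ with error $o(1)$. Also $\E[u_0e_v]=\<u,v\>_{L^2}-\E\<u,\hat v\>_{L^2}$. Using \eqref{eq:fit} and \eqref{eq:conc}, we obtain
\[
m(u,v)=r\<u,v\>_{L^2}-\psi r\,m(\proj_\ell u,v)+o(1).
\]
Applied to $\proj_\ell u$ and to $u-\proj_\ell u$, this equation gives
\[
m(\proj_\ell u,v)=\frac r{1+\psi r}\<\proj_\ell u,v\>_{L^2}+o(1),\qquad m(u-\proj_\ell u,v)=r\<u-\proj_\ell u,v\>_{L^2}+o(1).
\]
We add the two and conclude by \eqref{eq:MP} and \eqref{eq:conc}.\qed

\section{Technical background}\label{app:background}

\paragraph{Hypercontractivity \cite{Bon70,Bec92}.} On the hypercube and on the sphere, every polynomial $q$ of degree at most $\ell$ satisfies
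\begin{equation}\label{eq:hyper}
\|q\|_{L^4}^4\le9^\ell\,\|q\|_{L^2}^4 .
\end{equation}

\paragraph{Paley--Zygmund inequality.} If $Z\ge0$, $0<\E Z^2<\infty$ and $0<\theta<1$, then $\P(Z\ge\theta\,\E Z)\ge(1-\theta)^2(\E Z)^2/\E Z^2$. Taking $Z=q(\bx)^2$ and $\theta=1/4$, and using \eqref{eq:hyper}, we get for every polynomial $q$ of degree at most $\ell$
\begin{equation}\label{eq:PZ}
\P_\bx\Big(|q(\bx)|\ge\tfrac12\|q\|_{L^2}\Big)\ge\frac1{2\cdot9^\ell}.
\end{equation}

\paragraph{Efron--Stein and bounded differences inequalities \cite[Chapters 3 and 6]{BLM13}.} Let $Z$ be a square-integrable function of $n$ independent variables. If, for each $i$, $Z_i$ is a function of all these variables except the $i$-th, then $\Var(Z)\le\sum_i\E(Z-Z_i)^2$. If changing any one variable changes $Z$ by at most $c$, then $\P(|Z-\E Z|\ge t)\le2\exp\{-2t^2/(nc^2)\}$ for all $t>0$.

\end{document}
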